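\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\zz}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\T}{\mathbf T}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}

\begin{document}
\title[Product replacement graphs of Grigorchuk groups]
{Connectivity and growth in product replacement graphs of Grigorchuk groups:
the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the product replacement graph $\Gamma_n(\GG_\omega)$ is connected
and has exponential growth, for every Grigorchuk group $\GG_\omega$ and every
$n\ge3$. This range is optimal. In particular, all generating triples of the
first Grigorchuk group are Nielsen equivalent, which answers a question of
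Myropolska and of Malyshev and Pak.
\end{abstract}

\maketitle

\section{Introduction}

Multiplying one entry of a generating $n$-tuple of a group $G$ by another entry,
or by its inverse, gives a new generating $n$-tuple. These \emph{Nielsen moves}
are the edges of the \emph{product replacement graph} $\Gamma_n(G)$. For infinite
$G$, one asks whether this graph is connected and how fast it grows. Both
questions are hardest when $n$ is the rank of $G$, since then no entry can be
spared. In this paper we answer them for the Grigorchuk groups $\GG_\omega$.

The main theorem of Malyshev and Pak \cite[Theorem~1.3]{MP} states that
$\Gamma_n(\GG_\omega)$ is connected for $n\ge4$ and has exponential growth for
$n\ge5$. For the first Grigorchuk group $\GG$, connectivity for $n\ge4$ was
obtained independently by Myropolska \cite{Myr}. Since then, $\Aut(F_n)$ has
been shown to have Kazhdan's property~(T) for all $n\ge4$ \cite{KNO,KKN,Nit}.
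By the connection described in \cite{LP}, every infinite component of every
graph $\Gamma_n(G)$ with $n\ge4$ is therefore non-amenable, and so has
exponential growth.

None of this applies to $n=3$, which is the rank of $\GG$. The connectivity
proofs need a spare entry, and $\Aut(F_3)$ does not have property~(T) (see
\cite{GL}). The connectivity of $\Gamma_3(\GG)$ is asked in
\cite[Question~1]{Myr} and conjectured in \cite[\S7.1]{MP}, where its growth
is also left open. Our result covers the whole range.

\begin{thm}\label{t:main}
For every sequence $\omega$ and every $n\ge3$, the graph $\Gamma_n(\GG_\omega)$
is connected and has exponential growth.
\end{thm}

The bound $n\ge3$ is optimal for every $\omega$. If $\omega$ is not constant,
then $\GG_\omega$ has no generating pair. If $\omega$ is constant, then
$\GG_\omega$ is infinite dihedral and $\Gamma_2(\GG_\omega)$ has linear growth
\cite[Proposition~3.2]{MN}.

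For groups with elements of infinite order, a new proof of connectivity is
needed even when $n\ge4$. The argument in \cite{MP} combines a theorem of Evans
\cite{Eva} with the statement that the Frattini quotient of $\GG_\omega$ is
elementary abelian. This holds for torsion groups by Pervova's theorem
\cite{Per}. However, Francoeur and Garrido \cite{FG} showed that for
$\omega=bcbc\dots$ the Frattini subgroup is trivial.

\smallskip

We start from the fact that $\GG_\omega$ has three subgroups of index two which
are generated by two elements (for $\GG$, see \cite{CST}). If two entries of a
triple generate one of them, the third entry can be replaced by anything in the
other coset, and is almost as good as a spare one. In the torsion case, it is
enough to have such a pair modulo the commutator subgroup. In the other cases we
reach such a pair by a Euclidean algorithm, run on the sections of the entries.
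For the growth we use the cubes of commuting elements from \cite{MP}. The new
point is that their product is stored in an inner automorphism, and so does not
occupy an entry.

The paper is organized as follows. Section~\ref{s:def} contains the definitions.
In Section~\ref{s:basic} we study the subgroups of index two and give a criterion
for connectivity. Section~\ref{s:ample} is about subgroups which are dense in
them. We treat $\GG$ and the other torsion groups in Section~\ref{s:grig}, and
the remaining groups in Section~\ref{s:gen}. Section~\ref{s:fin} lists what is
left open. The proof of Theorem~\ref{t:main} is self-contained.

\section{Background and definitions}\label{s:def}

\subsection{Product replacement graphs}
The vertices of $\Gamma_n(G)$ are the generating $n$-tuples of $G$. Its edges are
the moves $g_i\to g_ig_j^{\pm1}$ and $g_i\to g_j^{\pm1}g_i$, where $i\ne j$. A
connected graph has \emph{exponential growth} if for some $\lambda>1$ the balls
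of radius $r$ around a vertex have at least $\lambda^r$ elements for all large
$r$. The choice of the vertex does not matter.

We use the following elementary facts without comment. An entry $g$ can be
replaced by any element of $AgA$, where $A$ is generated by the other entries.
Two entries can be interchanged, at the price of inverting one of them. Finally,
$\Gamma_n(\zz_2^r)$ is connected for $n\ge r$, by Gaussian elimination.

\subsection{The binary tree}
Let $\T=\{0,1\}^*$, and let $|v|$ be the level of a vertex $v$. The
\emph{section} $g|_v$ of $g\in\Aut(\T)$ is defined by $g(vw)=g(v)\,g|_v(w)$, so
that $(gh)|_v=g|_{h(v)}h|_v$. We call $g$ \emph{active} if it swaps the vertices
$0$ and $1$. Otherwise we write $g=(g|_0,g|_1)$. We denote by $v*g$ the
automorphism which acts as $g$ below $v$ and trivially elsewhere.

For $A\le\Aut(\T)$, let $\St(A)$ be the subgroup of its inactive elements, and put
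\[
A|_v=\{\,g|_v : g\in A,\ g(v)=v\,\}.
\]
This is a group, and $(A|_v)|_w=A|_{vw}$. We write $A'$ for the commutator
subgroup of~$A$.

\subsection{Grigorchuk groups}
Let $V=\{1,b,c,d\}$ be the Klein four-group, and call $b,c,d$ \emph{letters}. Fix
a sequence of letters $\omega=\omega_0\omega_1\dots$ Let $a\in\Aut(\T)$ change
the first bit, and let $\alpha_k:V\to\gen a$ be the homomorphism with kernel
$\{1,\omega_k\}$. For $x\in V$ define
\[
x_k=(\alpha_k(x),\,x_{k+1}),\qquad G_k=\gen{a,b_k,c_k,d_k},\qquad
G=\GG_\omega=G_0 .
\]
Thus $G_k$ is the group of the shifted sequence $\omega_k\omega_{k+1}\dots$, and
it contains all sections of elements of $G$ at level $k$. We drop the subscript
of $x_k$ when the level is clear. There are three cases \cite{Gri}.
\begin{itemize}
\item[(A)] All three letters occur infinitely often. These are the torsion
groups. The sequence $dcbdcb\dots$ gives $\GG$.
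\item[(B)] Exactly two letters occur infinitely often. We name them $b,c$, and
fix $m$ such that $\omega_k\ne d$ for all $k\ge m$.
\item[(C)] The sequence is eventually constant. We name the letters so that its
eventual value is not $d$, and let $m$ be the least index from which it is
constant.
\end{itemize}
Until \S\ref{ss:end} we assume that $\omega$ is not constant.

\section{Basic results}\label{s:basic}

\subsection{Subgroups of index two}

\begin{lemma}\label{l:ab}
We have $G/G'\cong\gen a\times V\cong\zz_2^3$.
\end{lemma}

\begin{proof}
For each $j$, the parity of the number of active sections at level $j$ is a
homomorphism $\Aut(\T)\to\zz_2$. For $j=0$ it kills $V$ but not $a$. For $j=k+1$
it kills $a$, and its kernel on $V$ is $\{1,\omega_k\}$. Two different letters
occur in $\omega$, so these homomorphisms separate the elements of
$\gen a\times V$.
\end{proof}

We call the image of $g$ in $\gen a\times V$ its \emph{class}, and the second
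component of the class its \emph{$V$-part}. For $\{x,y,z\}=\{b,c,d\}$, put
\[
H_{x,k}=\gen{x,ay}=\gen{ay,az}\le G_k,\qquad H_x=H_{x,0}.
\]
Conjugation by $a$ inverts $ay$ and $az$, and $G_k=\gen{H_{x,k},a}$. Hence
$H_{x,k}$ is normal of index at most two, and contains $G_k'$. In particular,
$H_x$ consists of all elements of classes $1,x,ay,az$.

\begin{lemma}\label{l:sec}
Let $e=\omega_k$ and $i\in\{0,1\}$. Then $G_k'|_i\supseteq H_{e,k+1}$, and
$H_{x,k}|_i=G_{k+1}$ for $x\ne e$. Consequently, each $H_x$ is transitive on
every level, and $G'|_v=G_{|v|}$ for all sufficiently deep $v$.
\end{lemma}

\begin{proof}
For $y\ne e$, the group $G_k'$ contains $(ae)^2=(e,e)$ and $(ay)^2=(ya,ay)$.
This gives the first claim. If $x\ne e$, then $H_{x,k}$ also contains $x=(a,x)$
and $axa=(x,a)$, which gives the second. Transitivity follows by induction on the
level, as $H_{x,k}$ has active elements. The last claim holds because $\omega$ is
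not constant.
\end{proof}

Call a subgroup $A\le G$ \emph{ample} if $\bar A:=AG'$ is one of the groups
$H_b,H_c,H_d,G$. Call an ample subgroup \emph{full} if $A=\bar A$.

\begin{lemma}\label{l:dense}
Let $A$ be ample.
\begin{enumerate}
\item The groups $A$ and $\bar A$ have the same image under every homomorphism
from $\bar A$ to a finite $2$-group. In particular, $A$ is full if it contains a
normal subgroup of $G$ whose index is a power of two.
\item The group $A$ is transitive on every level. For $|v|=k$ we have
$A|_v\,G_k'=\bar A|_v\,G_k'$. This group contains some $H_{x,k}$, and equals
$G_k$ if $k$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=2$ or $r=3$, the group $\bar A$ is generated by $r$ elements and
$\bar A/G'\cong\zz_2^r$. Hence $G'$ is generated by the squares of the elements
of $\bar A$. In a finite $2$-group which is a quotient of $\bar A$, the image of
$G'$ is thus the Frattini subgroup. This proves~(1). For~(2), apply (1) to the
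homomorphism which records the action on level $k$ and the sections at level $k$
modulo $G_k'$, and use Lemma~\ref{l:sec}.
\end{proof}

\subsection{Short elements with small support}
The next lemma is a variant of \cite[Lemma~6.3]{MP}.

\begin{lemma}\label{l:short}
For every $k\ge1$, the automorphism $1^k*(a\omega_{k-1})^2$ belongs to $G'$ and
has length at most $2^{k+2}$ in $a,b,c,d$. Here $(a\omega_{k-1})^2$ is evaluated
in $G_k$.
\end{lemma}

\begin{proof}
Let $F$ be the free product of $\gen a$ and $V$. For $0\le j<k$ choose a letter
$y_j\ne\omega_j$, taking $y_j=\omega_{j-1}$ whenever $j\ge1$ and
$\omega_{j-1}\ne\omega_j$. Let $\sigma_j$ be the endomorphism of $F$ which fixes
$V$ pointwise and sends $a$ to $ay_ja$. In $G_j$ we have $ay_ja=(y_j,a)$ and
$\omega_j=(1,\omega_j)$. Hence $\sigma_j(w)=(1,w)$ in $G_j$, for every $w$ in the
normal closure of $\omega_j$ in~$F$.

Put $w_k=(a\omega_{k-1})^2$ and $w_j=\sigma_j(w_{j+1})$. These words lie in $F'$.
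We claim that $w_j$ lies in the normal closure of $\omega_{j-1}$ for
$1\le j\le k$. This is clear for $j=k$. If $\omega_{j-1}=\omega_j$, it follows
from the claim for $j+1$. Otherwise $\sigma_j(a)$ is conjugate to $\omega_{j-1}$.
Then the image of $\sigma_j$ is abelian modulo this normal closure, and the claim
follows from $w_{j+1}\in F'$.

Thus $w_j=(1,w_{j+1})$ in $G_j$ for all $j<k$. Each substitution doubles the
length, so $w_0$ is the required word.
\end{proof}

\subsection{A criterion for connectivity}
Fix $n\ge3$. For a generating tuple $S=(g_1,\dots,g_n)$ of $G$, put
$A(S)=\gen{g_1,g_2}$. We say that $S$ has \emph{type} $x$ if $A(S)G'=H_x$ and
$g_3,\dots,g_n\notin H_x$. A tuple which has a type is \emph{adapted}. Since
$\Gamma_n(\zz_2^3)$ is connected, every component of $\Gamma_n(G)$ contains an
adapted tuple.

\begin{lemma}\label{l:exch}
Let $S$ have type $x$, let $A=A(S)$, and let $g\in Ag_iA$ be inactive, where
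$i\ge3$. Then the class of $g$ is a letter $y\ne x$, and $S$ is connected to a
tuple $S'$ of type $y$ with $g\in A(S')$.
\end{lemma}

\begin{proof}
The first claim holds since $g\notin H_x$. Let $z$ be the third letter. By moves
on the first two entries, make the class of $g_1$ equal to $az$. Replace $g_i$ by
$g$, and interchange it with $g_2$. The first two entries now generate $H_y$
modulo $G'$. One of the other entries lies outside $H_y$, and we multiply by it
those that do not.
\end{proof}

Call $h\in G$ \emph{forcing} if every ample subgroup containing $h$ is full.

\begin{prop}\label{p:crit}
The graph $\Gamma_n(G)$ is connected if the following conditions hold.
\begin{enumerate}
\item[(I)] Every component contains an adapted tuple $S$ such that $A(S)$ is full.
\item[(II)] For two distinct letters $y,z$, there are forcing elements $h_y,h_z$
of classes $y,z$.
\end{enumerate}
\end{prop}

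\begin{proof}
Let $x$ be the third letter, and let $S$ be as in (I). We connect $S$ to
$(ax,h_y,h_z,1,\dots,1)$.

Since $A(S)$ has index two, each of $g_3,\dots,g_n$ can be replaced by any element
outside $A(S)$. If the type of $S$ is not $y$, replace $g_3$ by $h_y$ and apply
Lemma~\ref{l:exch}. We may thus assume that $A(S)=H_y$, and that $g_1$ has class
$ax$. Replace $g_3,\dots,g_n$ by $h_z$, and then cancel the last $n-3$ entries.
Now $\gen{g_1,h_z}=H_z$, since $h_z$ is forcing. Hence $g_2\notin H_z$, and $g_2$
can be replaced by $h_y$. We have reached
\[
(g,h_y,h_z,1,\dots,1),\qquad\text{with $g$ of class $ax$.}
\]

For \emph{every} $g$ of class $ax$ we have $\gen{g,h_y}=H_y$. So we can replace
$h_z$ by any conjugate $f$ of $ay$, multiply $g$ by $f^{\pm2}$, and then restore
$h_z$. In the same way, we can multiply $g$ by any conjugate of $(az)^{\pm2}$.
As $G=\gen{a,y,z}$ and $yz=zy$, the conjugates of $(ay)^2$ and $(az)^2$ generate
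$G'$. We can therefore change $g$ into $ax$.
\end{proof}

\section{Ample subgroups}\label{s:ample}

In this section we are in case (A) or (B). Then all previous statements apply to
every $G_k$. By Lemma~\ref{l:dense}, if $A$ is ample in $G$, then $A|_v$ is ample
in $G_{|v|}$. The overall plan is Pervova's \cite{Per}: find short elements in
some $A|_v$, and then climb back to the root. See also \cite{GW,FG}.

\subsection{From a vertex to the root}
For $k\ge1$, let $K_k$ be the normal closure of $(a\omega_{k-1})^2$ in $G_k$. The
following is the standard argument for branch groups (see \cite{BGS}).

\begin{lemma}\label{l:branch}
Every $K_k$ is nontrivial. Every nontrivial subgroup $N\le G$ normalized by some
$H_x$ contains a normal subgroup of $G$ whose index is a power of two.
\end{lemma}

\begin{proof}
In $G_k$ we have $(ay)^2=(y\alpha_k(y),\alpha_k(y)y)$. By induction, the order of
$ay\in G_k$ is a power of two if $y$ occurs in $\omega_k\omega_{k+1}\dots$
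Choose such a letter $y\ne\omega_{k-1}$. The quotient $G_k/K_k$ is generated by
the images of the finite dihedral $2$-group $\gen{a,y}$ and of the involution
$\omega_{k-1}$, and the latter image is central. So $G_k/K_k$ is a finite
$2$-group. As $G_k$ is infinite, $K_k\ne1$.

For large $k$ the letter $\omega_{k-1}$ occurs again. Then the finitely generated
group $K_k$ is generated by elements whose orders are powers of two. Hence
$G_k/K_k'$ is also a finite $2$-group.

By Lemmas~\ref{l:sec} and~\ref{l:short}, we have $v*K_k\le G'\le H_x$ whenever
$|v|=k$. Take $g\in N$ and a vertex $v$ moved by $g$, with $k=|v|$ large. Let
$f,h\in v*K_k$. The element $f\cdot gf^{-1}g^{-1}$ lies in $N$, and its second
factor is supported below $g(v)$. Its commutator with $h$ is therefore $[f,h]$.
Thus $v*K_k'\le N$. By transitivity of $H_x$, the group $N$ contains the product
of the groups $u*K_k'$ over all $|u|=k$. This is the required subgroup.
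\end{proof}

\begin{lemma}\label{l:up}
If $A$ is ample and $A|_v$ is full for some $v$, then $A$ is full.
\end{lemma}

\begin{proof}
By induction we may assume that $|v|=1$. The groups $A|_0$ and $A|_1$ are
conjugate in $G_1$, so both are full. By Lemma~\ref{l:dense}(2), we have
$A|_0=\bar A|_0$. Put $N=\{g:(1,g)\in A\}$. This group is normalized by $A|_1$.

Suppose that $N\ne1$. By Lemma~\ref{l:branch}, it contains a normal subgroup
$N_0$ of $G_1$ whose index is a power of two. Since $A$ has an active element,
$N_0\times N_0\le A$. Then $A$ is full by Lemma~\ref{l:dense}(1).

Suppose that $N=1$. Then the map $\St(\bar A)\to A|_0$, $g\mapsto g|_0$, is
bijective on $\St(A)$. It therefore defines a retraction
$\rho:\St(\bar A)\to\St(A)$. The element $g=(1,(a\omega_0)^2)$ of $G'$ is
nontrivial, and $\rho(g)=1$. Let $\phi$ be the action on a level on which $g$ is
nontrivial. Then $(\phi,\phi\circ\rho)$ maps $\St(\bar A)$ to a finite $2$-group.
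It sends $\St(A)$ into the diagonal, and $g$ outside it. But the kernel of this
map contains a normal subgroup $C$ of $\bar A$ whose index is a power of two,
namely the intersection of its at most two conjugates. Lemma~\ref{l:dense}(1)
gives $AC=\bar A$, so $\St(A)\,C=\St(\bar A)$. This is a contradiction.
\end{proof}

\subsection{Finding short sections}
Let $w=u_0au_1\cdots au_r\in G_k$, where $u_i\in V$ and $r$ is odd. Writing
$\alpha=\alpha_k$ and using $aua=(u,\alpha(u))$, we get
\begin{equation}\label{e:sq}
w^2|_1=u_0\,\alpha(u_1)\,u_2\cdots u_{r-1}\;\alpha(u_ru_0)\;
u_1\,\alpha(u_2)\,u_3\cdots\alpha(u_{r-1})\,u_r .
\end{equation}
For $r=1$ this reads $u_0\,\alpha(u_1u_0)\,u_1$. The right side of \eqref{e:sq}
contains each $u_i$ once, and has $r$ factors of the form $\alpha(\cdot)$. It has
the same $V$-part as $w$, and it is active if and only if this $V$-part lies
outside $\{1,\omega_k\}$.

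\begin{lemma}\label{l:letter}
If $A$ is ample, then some $A|_v$ contains $b$ or $c$.
\end{lemma}

\begin{proof}
Consider all vertices $v$, all $g\in A|_v$ with $V$-part $b$ or $c$, and all words
$w$ representing a conjugate of $g$ in $G_{|v|}$. Such elements exist since $A$ is
ample. Choose these data so that the number $r$ of occurrences of $a$ in $w$ is
minimal. Note that the first level sections of $w$, or of $w^2$ if $w$ is active,
are conjugate to elements of $A|_{v0}$ or $A|_{v1}$.

Suppose that $r\ge1$. We may assume that $w=au_1\cdots au_r$ with all $u_i\ne1$.
If $r$ is even, the two sections of $w$ are words with at most $r/2$ occurrences
of $a$. The product of their $V$-parts is that of $w$, so one of them has $V$-part
$b$ or $c$. This contradicts minimality.

If $r$ is odd, minimality and \eqref{e:sq} show that no $u_i$ equals
$\omega_{|v|}$. Then $w^2|_1$ is a word of the same form, with the $u_i$ permuted.
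Repeating the argument, we see that no $u_i$ equals $\omega_k$ for any $k\ge|v|$.
Since $b$ and $c$ occur infinitely often, all $u_i$ equal $d$. This contradicts
the condition on the $V$-part.

Hence $r=0$, and $g=h^{-1}xh$ with $x\in\{b,c\}$ and $h\in G_{|v|}$. Along any
infinite ray, the sections of $h$ eventually lie in $V$: this holds for the
generators and is preserved by products. For large $j$, the element $g$ therefore
fixes $u=h^{-1}(1^j)$, and $g|_u=(h|_u)^{-1}x\,h|_u=x$.
\end{proof}

\begin{lemma}\label{l:pair}
If $A$ is ample, then some $A|_v$ contains both a letter $x\in\{b,c\}$ and
$(ad)^r$ for some odd $r$. In case {\rm(A)} we can take $r=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:letter}, we may assume that $x\in A$. Then $x\in A|_{1^k}$ for all
$k$. Consider all $k$ and all active elements $w=u_0au_1\cdots au_r$ of $A|_{1^k}$
with $V$-part outside $\{1,x\}$. They exist since $A$ is ample. Choose one with
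$r$ minimal. Then $r$ is odd, and $u_1,\dots,u_{r-1}\ne1$. Call these the
\emph{inner} letters.

Multiplying $w$ by $x$ on the right if necessary, we may assume that its $V$-part
is not $\omega_k$. Then $w^2|_1\in A|_{1^{k+1}}$ is again an element of the kind
considered. By minimality and \eqref{e:sq}, no inner letter equals $\omega_k$, and
the new word has the same inner letters up to order. Repeating the argument, we
see that no inner letter occurs in $\omega_k\omega_{k+1}\dots$ So $r=1$ in case
(A), and all inner letters equal $d$ in case (B).

In both cases the product of the inner letters is trivial, so
$u_0u_r\notin\{1,x\}$. Multiplying by $x$ on the left and on the right as needed,
we get $\{u_0,u_r\}=\{1,d\}$. Then $w=(ad)^{\pm r}$.
\end{proof}

\section{The Grigorchuk group and the other torsion groups}\label{s:grig}

\subsection{Connectivity}

\begin{prop}\label{p:tors}
In case {\rm(A)}, the graph $\Gamma_n(G)$ is connected for every $n\ge3$.
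\end{prop}

\begin{proof}
Let $A$ be ample. By Lemma~\ref{l:pair}, some $A|_v$ contains
$\gen{x,ad}=H_{x,|v|}$. By Lemma~\ref{l:up}, the group $A$ is full. (For
$\bar A=G$ this is Pervova's theorem.) Thus all adapted tuples satisfy (I), and
all elements are forcing. Now apply Proposition~\ref{p:crit}.
\end{proof}

\subsection{Exponential growth}
The following argument also covers case (B).

\begin{prop}\label{p:growth}
In cases {\rm(A)} and {\rm(B)}, the component of $(ab,ac,a)$ in $\Gamma_3(G)$ has
exponential growth.
\end{prop}

\begin{proof}
Put $s_1=ab$ and $s_2=ac$, so that $\gen{s_1,s_2}=H_d$. Fix $k\ge2$. By
Lemmas~\ref{l:short} and~\ref{l:branch}, the group $H_d$ contains a nontrivial
element $g$ supported below $1^k$, of length at most $2^{k+2}$ in $a,b,c,d$. Since
$H_d$ has index two, the length of $g$ in $s_1,s_2$ is $O(2^k)$. So we can go from
$(s_1,s_2,a)$ to $(s_1,s_2,ga)$ in $O(2^k)$ moves.

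For $s=s_i^{\pm1}$ we have $s\,(ga)\,s=(sgs^{-1})\,a$. Thus two moves replace $g$
by $sgs^{-1}$, which is supported below $s(1^k)$. The Schreier graph of $H_d$ on
level $k$ is connected. Walking around a spanning tree of it, we extend our path
by fewer than $2^{k+2}$ moves. The resulting path $\gamma$ visits, for each vertex
$u$ of level $k$, a triple
\[
T_u=(s_1,s_2,g_ua),\qquad\text{where $g_u\ne1$ is supported below $u$.}
\]

Let $U$ be the set of the $2^{k-2}$ vertices of level $k$ which begin with $00$.
For $u\in U$ put $f_u=(g_ua)^2=g_u\cdot ag_ua$. These elements are nontrivial, and
are supported below the disjoint pairs $\{u,a(u)\}$. Hence the products
$f_J=\prod_{u\in J}f_u$, for $J\subseteq U$, are distinct. They all act trivially
below $01$.

Conjugating a whole triple by the square of its third entry takes eight moves.
Given $J$, perform the moves of $\gamma$, and insert these eight moves at the time
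when $\gamma$ first reaches $T_u$, for each $u\in J$. Conjugation commutes with
Nielsen moves. If the current triple is $hT_uh^{-1}$, the inserted moves turn it
into $(hf_u)T_u(hf_u)^{-1}$. Hence the new path has length $O(2^k)$ and ends at
$f_JTf_J^{-1}$, where $T$ is the endpoint of $\gamma$.

If $J$ and $J'$ give the same endpoint, then $f_J^{-1}f_{J'}$ is central in $G$.
It acts trivially below $01$, and $G$ is transitive on level two, so it is
trivial. Therefore $J=J'$.

We have shown that for a constant $C$ and all $k\ge2$, the ball of radius $C2^k$
has at least $2^{2^{k-2}}$ elements. So the ball of radius $r\ge4C$ has at least
$2^{r/(8C)}$ elements.
\end{proof}

\section{Grigorchuk groups with elements of infinite order}\label{s:gen}

We now turn to cases (B) and (C). For $k\ge m$, the automorphism $d=d_k$ does not
depend on $k$, and $d=(a,d)$. Put
\[
t=ad,\qquad D=\gen{a,d}\le G_k,\qquad\text{so that}\quad t^2=(t^{-1},t).
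\]
It follows that $t^i$ fixes a vertex $u$ if and only if $i=2^{|u|}j$ for some
integer $j$, and then $t^i|_u=t^{\pm j}$. In particular, $D$ is infinite dihedral.
We call the elements of $D\setminus\gen t$ \emph{reflections}.

No nontrivial element of $D$ fixes a vertex $u$ with trivial section. For powers
of $t$ this is clear. A reflection with this property would commute with
$t^{2^{|u|}}$ below $u$, whereas it inverts this element.

Ample subgroups need not be full here. The obstruction, found in \cite{FG} for
$\omega=bcbc\dots$, comes from the subgroups generated by $V$ and an odd power
of~$t$. We measure it by an integer, and show that Nielsen moves can decrease it.

\subsection{A Euclidean algorithm}
For an ample subgroup $A$, let $q(A)$ be the least integer $q\ge1$ such that
$t^q\in A|_v$ for some $v$ with $|v|\ge m$. If $t^q\in A|_v$, then
$t^q\in A|_{vu}$ for all $u$. If $t^{2j}\in A|_v$, then $t^j\in A|_{v1}$. So
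$q(A)$ is odd whenever it is defined.

\begin{lemma}\label{l:q}
The number $q=q(A)$ is defined for every ample $A$. There is a vertex $v$ with
$|v|>m$ such that $A|_v$ contains $t^q$ and a reflection.
\end{lemma}

\begin{proof}
In case (C) we have $G_k=D$ for $k\ge m$. By Lemma~\ref{l:dense}(2), the group
$A|_v$ maps onto $D/D'$ for all deep $v$. So it contains a reflection and an odd
power of~$t$.

In case (B), the number $q$ is defined by Lemma~\ref{l:pair}, applied to $A|_v$
with $|v|=m$. Take $v$ with $t^q\in A|_v$. By Lemma~\ref{l:letter}, after passing
to a vertex below $v$, the group $A|_v$ also contains a letter. This letter fixes
some vertex $1^j0$ with section $a$, and we pass to $v1^j0$.
\end{proof}

\begin{lemma}\label{l:euclid}
Let $S=(g_1,\dots,g_n)$ be adapted, let $A=A(S)$, and suppose that $q=q(A)>1$.
Then $S$ is connected to an adapted tuple $S'$ with $q(A(S'))<q$.
\end{lemma}

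\begin{proof}
Take $v$ as in Lemma~\ref{l:q}. Put $k=|v|$ and $E=A|_v\cap D$. Then $E$ contains
a reflection, and $E\cap\gen t=\gen{t^q}$. Let $\Sigma$ be the set of sections
$g|_v$, where $g$ fixes $v$ and lies in $A$ or in some $Ag_iA$ with $i\ge3$. Since
$A$ is transitive on level $k$, Schreier's lemma shows that $\Sigma$ generates
$G|_v=G_k$.

Let $\Omega$ be the set of infinite binary words with infinitely many zeros. It is
invariant under $G_k$. For a subgroup $B\le D$, say that $s\in G_k$ is
\emph{locally in $B$} if every $\xi\in\Omega$ has a prefix below which $s$ agrees
with an element of $B$. Such elements form a subgroup of $G_k$. All of $G_k$ is
locally in $D$, because below $1^j0$ each letter agrees with $1$ or with $d$. On
the other hand, $t$ is not locally in $E$, because $t\notin E$ and distinct
elements of $D$ do not agree below any vertex.

Hence some $s\in\Sigma$ agrees with an element $f\in D\setminus E$ below some
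vertex $u$. Since $E$ contains a reflection, the coset $Ef$ contains a power
$t^l$, and $q\nmid l$. As $q$ is odd, there is an integer $j$ with
\[
0<j<q\qquad\text{and}\qquad 2^{|u|}j\equiv l\pmod q .
\]
Then $t^{2^{|u|}j}=hf$ for some $h\in E$. The element $hs$ fixes $u$ with section
$t^{\pm j}$.

Since $h\in A|_v$, we have $hs\in\Sigma$. So there is an element $g$, in $A$ or in
some $Ag_iA$, which fixes $vu$ with section $t^{\pm j}$. By the minimality of $q$
we have $g\notin A$. As $g$ is inactive, Lemma~\ref{l:exch} gives an adapted tuple
$S'$ with $g\in A(S')$. Then $q(A(S'))\le j$.
\end{proof}

Thus every component of $\Gamma_n(G)$ contains an adapted tuple $S$ with
$q(A(S))=1$.

\subsection{Groups of intermediate growth}

\begin{prop}\label{p:B}
In case {\rm(B)}, the graph $\Gamma_n(G)$ is connected for every $n\ge3$.
\end{prop}

\begin{proof}
Let $A$ be ample with $q(A)=1$, say $t\in A|_v$. By Lemma~\ref{l:letter}, some
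$A|_{vu}$ contains a letter $x\in\{b,c\}$. It also contains $t=ad$, so it is full.
By Lemma~\ref{l:up}, the group $A$ is full. Together with Lemma~\ref{l:euclid},
this proves (I).

It also shows that an element which fixes a vertex $1^k$ with section $t$, where
$k\ge m$, is forcing. Every letter $y$ fixes $1^k$, and $G'|_{1^k}=G_k$ for large
$k$. So there is such an element of class $y$. This proves (II), and
Proposition~\ref{p:crit} applies.
\end{proof}

\subsection{Virtually abelian groups}
Assume that we are in case (C). Since $\omega$ is not constant, $m\ge1$. Let
$M\cong\zz^{2^m}$ be the group with basis $\{v*t:|v|=m\}$, written additively.
Since $G_m=D$, the group $G$ normalizes $M$ and acts on it by signed permutation
matrices. The quotient $GM/M$ is a finite $2$-group. Write $M=M_0\oplus M_1$
according to the first bit of $v$.

Put $e=\omega_0$. This letter acts trivially on $M_0$, but not on $M_1$. Indeed,
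if $e$ is not the eventual value of $\omega$, then its section at $1^m$ is $d$.
Otherwise $m\ge2$, and its section at $1^{m-1}0$ is $a$.

\begin{lemma}\label{l:irr}
For every odd prime $p$, the $G$-module $M/pM$ is irreducible. If $e$ does not
act on $M_1$ as $-1$, then $M/pM$ is also irreducible under $H_x$ for $x\ne e$.
\end{lemma}

\begin{proof}
We use induction on $m$; for $m=0$ the corresponding module has dimension one. Let
$P$ be $G$ or $H_x$. Then $P|_0=P|_1=G_1$, so $M_0/pM_0$ and $M_1/pM_1$ are
irreducible under $\St(P)$. They are interchanged by $P$, so it suffices to show
that they are not isomorphic. For this it is enough to find an element of
$\St(P)$ which acts trivially on $M_0$ but not on $M_1$. (A nontrivial signed
permutation matrix is nontrivial modulo $p$.)

For $P=G$ take $e$. For $P=H_x$, note that $e$ has two nonzero eigenspaces on
$M_1/pM_1$. By irreducibility, its action on $M_1$ does not commute with that of
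some $s\in\St(G)$. Take $[e,s]\in G'\le H_x$.
\end{proof}

We need three consequences.

\begin{enumerate}
\item[(a)] Let $L\le M$ be invariant under a group which is irreducible on $M/pM$
for all odd $p$, and let some vector of $L$ have a coordinate $\pm2^i$. Then
$L+pM=M$ for all odd $p$, so $L\supseteq2^sM$ for large $s$. The same holds for
$M_0$ in place of $M$.
\item[(b)] If $A$ is ample and $q(A)=1$, then $A\cap M$ contains a vector with a
coordinate $\pm2^i$. Indeed, take $g\in A$ which fixes a vertex of level at least
$m$ with section $t$, and raise it to a power $2^j$ which lies in $M$. By
transitivity, the position of this coordinate can be prescribed. Taking $A=G$ and
using (a), we get $2^sM\le G'$ for large $s$, since $G'$ contains all squares.
\item[(c)] If a power of $h\in G$ equals $v*t^{2^s}$ with $|v|=m$, then $h$ is
forcing. Indeed, an ample subgroup containing $h$ contains $2^sM$ by transitivity,
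and Lemma~\ref{l:dense}(1) applies.
\end{enumerate}

\begin{prop}\label{p:C}
In case {\rm(C)}, the graph $\Gamma_n(G)$ is connected for every $n\ge3$.
\end{prop}

\begin{proof}
A letter $y$ which occurs in $\omega$ fixes some vertex $v$ of level $m$ with
trivial section. Take $v$ below $1^k0$ if $y=\omega_k$ with $k<m$, and $v=1^m$ if
$y$ is the eventual value. For large $s$, the element $h_y=y\cdot(v*t^{2^s})$ has
class $y$ by (b), and its square is $v*t^{2^{s+1}}$. It is forcing by (c). At
least two letters occur in $\omega$, so (II) holds.

To prove (I), take an adapted tuple $S$ with $q(A)=1$, where $A=A(S)$. We may
assume that its type $x$ is not $e$. Indeed, $A|_v=D$ for the vertex $v$ of
Lemma~\ref{l:q}. So some $g\in Ag_3$ fixes $v$ with section $t$, and
Lemma~\ref{l:exch} changes the type while keeping $q=1$.

By Lemma~\ref{l:dense}(1), the groups $A$ and $H_x$ induce the same group of
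matrices on $M$. If $e$ does not act on $M_1$ as $-1$, then $A\supseteq2^sM$ by
Lemma~\ref{l:irr}, (a) and (b). Hence $A$ is full.

Suppose that $e$ acts on $M_1$ as $-1$. The projection of $A\cap M$ to $M_0$ is
invariant under $\St(A)$, which acts on $M_0$ as $G_1$ does. By (a) and (b), this
projection contains $2^sM_0$, and $2^sM\le G'$, for large $s$. By
Lemma~\ref{l:dense}(1) we have $H_x=(2^sM)\,A$. Since $eg_3^{-1}\in H_x$, the
coset $Ag_3$ contains an element $g=le$ with $l\in2^sM$.

Multiplying $g$ on the left by an element of $A\cap M$, we can make the
$M_0$-component of $l$ equal to $v*t^{2^s}$, for a vertex $v$ of level $m$ below
$0$. Since $e$ acts as $1$ on $M_0$ and as $-1$ on $M_1$, we get
$g^2=v*t^{2^{s+1}}$. So $g$ is inactive and forcing. Lemma~\ref{l:exch} now gives
a tuple as in~(I), and Proposition~\ref{p:crit} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:end}
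For non-constant $\omega$, connectivity is given by Propositions~\ref{p:tors},
\ref{p:B} and~\ref{p:C}. For constant $\omega$ we have $G=D$. Any generating tuple
can then be moved to one whose first entry is a reflection and whose other entries
lie in $\gen t$. These other entries generate $\gen t$. Since $n-1\ge2$, the usual
Euclidean algorithm turns them into $t,1,\dots,1$. We then reach
$(a,t,1,\dots,1)$.

Appending trivial entries embeds $\Gamma_3(G)$ into $\Gamma_n(G)$. So it remains
to find one component of $\Gamma_3(G)$ of exponential growth. In cases (A) and (B)
this is Proposition~\ref{p:growth}.

In case (C), it suffices to find a generating triple in which two entries generate
a group mapping onto $\zz$, with images $0$ and $1$. Indeed, starting from
$(1,1)$, the moves $(i,j)\to(i+j,j)$ and $(i,j)\to(i,i+j)$ reach $2^r$ distinct
pairs in $r$ steps. For constant $\omega$, take $(1,t,a)$. Otherwise let
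$e=\omega_0$, let $y\ne e$ be a letter, and let $v=01^k$ with $k$ large. Then
$aya$ fixes $v$. By Lemma~\ref{l:sec}, some element $g$ of class $y$ fixes $v$
with section $t$. The letter $e$ fixes $v$ with trivial section. The triple
$(e,g,ay)$ generates $G$, since $\gen{e,ay}=H_e$ and $g\notin H_e$. Taking
sections at $v$ maps $\gen{e,g}$ onto $\gen t\cong\zz$, as required. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
For $n\ge4$, Theorem~\ref{t:main} and \cite{KNO,KKN,Nit} show that
$\Gamma_n(\GG_\omega)$ is a connected non-amenable graph. We do not prove
non-amenability for $n=3$. Our paths start from a special triple, from which
elements of small support are cheap to reach. Non-amenability would require an
estimate which is uniform over all triples.

\begin{conj}
The graph $\Gamma_3(\GG_\omega)$ is non-amenable for every $\omega$.
\end{conj}

\subsection{}
The Main Conjecture of \cite{MP} predicts that $\Gamma_n(G)$ has a component of
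exponential growth whenever $G$ is infinite and $n$ exceeds its rank. In view of
property~(T), only two-generated groups with $n=3$ remain. We do not settle this
case in general.

\subsection{}
Connectivity at the rank is not a general feature of branch groups. For the
Gupta--Sidki $p$-groups, which have rank two, Myropolska \cite{Myr2} showed that
$\Gamma_2$ has infinitely many components.

\begin{thebibliography}{KNO}

\bibitem[BGS]{BGS}
L.~Bartholdi, R.~I.~Grigorchuk and Z.~\v{S}uni\'c, Branch groups, in
\emph{Handbook of Algebra}, Vol.~3, 2003; arXiv:math/0510294.

\bibitem[CST]{CST}
T.~Ceccherini-Silberstein, F.~Scarabotti and F.~Tolli, The top of the lattice of
normal subgroups of the Grigorchuk's group, \emph{J.~Algebra} \textbf{246} (2001).

\bibitem[Eva]{Eva}
M.~J.~Evans, Presentations of groups involving more generators than are necessary,
\emph{Proc. London Math. Soc.} \textbf{67} (1993).

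\bibitem[FG]{FG}
D.~Francoeur and A.~Garrido, Maximal subgroups of groups of intermediate growth,
\emph{Adv. Math.} \textbf{340} (2018); arXiv:1611.01216.

\bibitem[Gri]{Gri}
R.~I.~Grigorchuk, Degrees of growth of finitely generated groups and the theory of
invariant means, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{48} (1984),
939--985.

\bibitem[GW]{GW}
R.~I.~Grigorchuk and J.~S.~Wilson, A structural property concerning abstract
commensurability of subgroups, \emph{J.~London Math. Soc.} \textbf{68} (2003).

\bibitem[GL]{GL}
F.~Grunewald and A.~Lubotzky, Linear representations of the automorphism group of
a free group, \emph{Geom. Funct. Anal.} \textbf{18} (2009).

\bibitem[KKN]{KKN}
M.~Kaluba, D.~Kielak and P.~W.~Nowak, On property (T) for $\Aut(F_n)$ and
$\mathrm{SL}_n(\zz)$, \emph{Ann. of Math.} \textbf{193} (2021).

\bibitem[KNO]{KNO}
M.~Kaluba, P.~W.~Nowak and N.~Ozawa, $\Aut(\mathbb F_5)$ has property (T),
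\emph{Math. Ann.} \textbf{375} (2019).

\bibitem[LP]{LP}
A.~Lubotzky and I.~Pak, The product replacement algorithm and Kazhdan's
property~(T), \emph{J.~Amer. Math. Soc.} \textbf{14} (2001), 347--363.

\bibitem[MP]{MP}
A.~Malyshev and I.~Pak, Growth in product replacement graphs of Grigorchuk groups,
arXiv:1304.5320.

\bibitem[My1]{Myr}
A.~Myropolska, Andrews--Curtis and Nielsen equivalence relations on some infinite
groups, arXiv:1304.2668.

\bibitem[My2]{Myr2}
A.~Myropolska, Nielsen equivalence in Gupta--Sidki groups, arXiv:1411.0469.

\bibitem[MN]{MN}
A.~Myropolska and T.~Nagnibeda, On transitivity and (non)amenability of
$\Aut F_n$ actions on group presentations, \emph{Groups Geom. Dyn.} \textbf{8}
(2014), 837--861.

\bibitem[Nit]{Nit}
M.~Nitsche, Computer proofs for Property (T), and SDP duality, arXiv:2009.05134.

\bibitem[Per]{Per}
E.~L.~Pervova, Everywhere dense subgroups of one group of tree automorphisms,
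\emph{Proc. Steklov Inst. Math.} \textbf{231} (2000).

\end{thebibliography}

\end{document}
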